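# A second-moment proof of the vector-valued Dobrushin–Major theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Major's non-central limit theorem for non-linear functionals of vector-valued stationary Gaussian fields. The hypotheses and the Wiener–Itô description of the limit are unchanged. Convergence in law follows from the convergence of variances and of correlations with exponentials of linear statistics, and these limits follow from dominated convergence. We also prove the convergence of the rescaled spectral measures, the existence of the limit, and functional convergence in every dimension.

## 1. The theorem

Fix integers $d,\nu,k\ge1$. Let $X(p)$, $p\in\mathbb Z^\nu$, be a centred stationary Gaussian field with values in $\mathbb R^d$, and put $r(p)=E\,X(0)X(p)^{\mathsf T}$. Assume that $r(0)$ is the identity matrix and that, as $|p|\to\infty$,

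$$
r(p)=|p|^{-\alpha}L(|p|)\big(a(p/|p|)+o(1)\big),\qquad 0<\alpha<\nu/k. \tag{1}
$$

Here $L>0$ is slowly varying and $a$ is a continuous matrix-valued function on the unit sphere.

Let $H_n$ be the monic Hermite polynomials. With multi-indices $\kappa\in\mathbb N_0^d$ and real coefficients $c_\kappa$, let

$$
H(z)=\sum_{|\kappa|\ge k}c_\kappa H_{\kappa_1}(z_1)\cdots H_{\kappa_d}(z_d),
\qquad E\,H(X(0))^2=\sum_\kappa\kappa!\,c_\kappa^2<\infty .
$$

(In [11, Theorem 3.3] the factorials are misprinted in the denominator. The text there says that square integrability is meant.)

For $t\in[0,\infty)^\nu$ write $(0,t]=\prod_l(0,t_l]$, and set

$$
b_N=\frac{N^\alpha}{L(N)},\qquad
S_N(t)=\frac{b_N^{k/2}}{N^{\nu}}\sum_{p\in\mathbb Z^\nu\cap(0,Nt]}H(X(p)).
$$

Let $G$ be the spectral measure of $X$ on the torus $[-\pi,\pi)^\nu$, so that $r(p)=\int e^{\mathrm ip\cdot u}G(du)$. Its values are positive semidefinite matrices, and it is *even*: $G(-A)=\overline{G(A)}$. Put $G^{(N)}(A)=b_NG(A/N)$. Our Fourier transform is $\hat f(u)=\int e^{\mathrm iu\cdot x}f(x)\,dx$.

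**Theorem (Major [11]).**

**(a)** *The measures $G^{(N)}$ converge vaguely to a locally finite, even, positive semidefinite matrix measure $\Gamma$ on $\mathbb R^\nu$. It depends only on $\alpha$ and $a$, has no atoms, and satisfies $\Gamma(\lambda A)=\lambda^\alpha\Gamma(A)$ for $\lambda>0$.*

**(b)** *Let $(Z_1,\dots,Z_d)$ be a random spectral measure corresponding to $\Gamma$. For each $\kappa$ with $|\kappa|=k$, let $(j_1,\dots,j_k)$ list each index $j$ exactly $\kappa_j$ times. The multiple Wiener–Itô integrals in*

$$
S_0(t)=\sum_{|\kappa|=k}c_\kappa\int \hat 1_{(0,t]}(u_1+\dots+u_k)\,Z_{j_1}(du_1)\cdots Z_{j_k}(du_k)
$$

*exist, and the finite-dimensional distributions of $S_N$ converge to those of $S_0$.*

**(c)** *On $[0,1]^\nu$, the field $S_0$ has a continuous version, and $S_N$ converges to it in law in the Skorokhod space.*

This comprises Proposition 3.1, Theorems 3.2–3.4 and the Corollary of Theorem 3.4 in [11], where $\Gamma$ is called $G^{(0)}$.

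### Previous results

The scalar theorem is due to Dobrushin and Major [5]. Taqqu [15] proved a related result by a different method. Vector-valued versions were studied by Sánchez de Naranjo [14] and Arcones [1]. Major [11] corrected Arcones' formulation and proved the theorem above, using his lecture notes [8] and two companion papers [9, 10]. His is the simplest earlier proof I know in this generality.

More direct arguments exist when extra structure makes the approximating variables converge in $L^2$ on one probability space. Examples are exact self-similarity [13, Chapter 7], mollifications of a fixed field [16], and a spectral density with a prescribed singularity. The recent Hilbert-space theorem [6] assumes such a density, diagonal in a fixed basis. Hypothesis (1) assumes none of this structure.

### What is new

The contribution is the proof. It never represents $S_N$ as a stochastic integral, and it replaces the components of Major's argument as follows.

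| In [11] | Here |
|---|---|
| A lattice version of Lévy's continuity theorem, used to construct $\Gamma$ | One Fourier series (Step 2) |
| Vector-valued diagram, Itô and shift formulas, used to represent $S_N$ | Not needed |
| A convergence theorem for integrals against varying random spectral measures (Proposition 4A) | The lemma in Section 3 |
| Uniform control of high frequencies (Proposition 5.1) | Two variance computations (Steps 3 and 4) |
| A separate reduction to the lowest Hermite order | The error terms in (6) |
| A multiparameter maximal inequality, whose proof is only indicated | A direct dyadic bound (Step 5) |

The lemma is a distributional form of the fact that weak convergence and convergence of norms imply strong convergence. Bender and Parczewski [2] use that fact with the same test variables, for random walks coupled to a Brownian motion. The correlations with these test variables form the $S$-transform of white noise analysis, which is applied to other limit theorems in [4]. I know of no earlier proof of the Dobrushin–Major theorem along these lines.

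The first estimate in (6) is a version of [1, Lemma 1]. The smoothing in Step 4 is the usual one for Wick powers, and Step 5 is Kolmogorov–Chentsov chaining.

## 2. Standard facts and definitions

Matrices carry the operator norm. Constants $C$ do not depend on $N$, which is always taken sufficiently large.

**Slow variation** [3, Theorems 1.2.1 and 1.5.6]. We have $L(\lambda t)/L(t)\to1$ as $t\to\infty$, locally uniformly in $\lambda>0$. For each $\delta>0$, Potter's bound

$$L(s)/L(t)\le2\max\{(s/t)^\delta,(t/s)^\delta\}$$

holds for all sufficiently large $s,t$.

**Wick products** [7, Chapter 3]. The Wick product ${:}U_1\cdots U_n{:}$ of centred jointly Gaussian variables, real or complex, is symmetric and multilinear. It is the ordinary product when the factors are independent. For a standard normal vector $U$ we have ${:}U_1^{\kappa_1}\cdots U_d^{\kappa_d}{:}=\prod_jH_{\kappa_j}(U_j)$.

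Wick products of different orders are orthogonal. Writing $\mathcal E(V)=\exp(V-\frac12EV^2)$ for a real centred Gaussian variable $V$, we have

$$
\begin{aligned}
E\big[{:}U_1\cdots U_n{:}\ {:}V_1\cdots V_n{:}\big]&=\sum_{\pi\in\mathfrak S_n}\prod_sE[U_{\pi(s)}V_s],\\
E\big[{:}U_1\cdots U_n{:}\ \mathcal E(V)\big]&=\prod_sE[U_sV].
\end{aligned}\tag{2}
$$

As $V$ ranges over a linear space of real centred Gaussian variables, the $\mathcal E(V)$ span a dense subspace of $L^2$ of the generated $\sigma$-field [7, Corollary 3.40].

**The integrals in the theorem.** Let $\Gamma$ be as in (a), and put $\tau=\operatorname{tr}\Gamma$. Positive semidefiniteness gives $|\Gamma_{ij}|\le\tau$. A random spectral measure is a centred jointly Gaussian family $Z_j(\psi)=\int\psi\,dZ_j$, complex-linear in $\psi\in L^2(\tau)$ and real when $\psi(-u)=\overline{\psi(u)}$, such that

$$
E\big[\overline{Z_i(\psi)}Z_j(\chi)\big]=\int\bar\psi\chi\,d\Gamma_{ij}.
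$$

It exists because this covariance is real and positive semidefinite on functions with the stated symmetry. The conjugate is placed so that the same definition for $G$ gives the field $\int e^{\mathrm ip\cdot u}Z(du)$ the covariance $r$, as required in [11].

For $\mathbf j\in\{1,\dots,d\}^k$ put

$$
I_{\mathbf j}(\psi_1\otimes\dots\otimes\psi_k)={:}Z_{j_1}(\psi_1)\cdots Z_{j_k}(\psi_k){:}
$$

and extend linearly. By (2),

$$
E\big[\overline{I_{\mathbf i}(h)}I_{\mathbf j}(h)\big]
=\sum_{\pi\in\mathfrak S_k}\int\overline{h(u_1,\dots,u_k)}\,h(u_{\pi(1)},\dots,u_{\pi(k)})\prod_s\Gamma_{i_{\pi(s)}j_s}(du_{\pi(s)}). \tag{3}
$$

The right side is at most $k!\int|h|^2d\tau^{\otimes k}$ in modulus. Hence $I_{\mathbf j}$ and (3) extend by continuity to $L^2(\tau^{\otimes k})$. If $h(-u)=\overline{h(u)}$, then $I_{\mathbf j}(h)$ is real. If $h$ is symmetric, then $I_{\mathbf j}(h)$ does not depend on the order of the indices.

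This is the multiple Wiener–Itô integral of [9, 11]. That integral is defined by continuous extension from step functions, a cell $\Delta_1\times\dots\times\Delta_k$ with all the sets $\pm\Delta_s$ disjoint contributing $\prod_sZ_{j_s}(1_{\Delta_s})$. These factors are independent, so their product is their Wick product. Such step functions are dense because $\tau$ has no atoms, so the two definitions agree.

## 3. A criterion for convergence in law

**Lemma.** *Let $W_N(g)$ and $W(g)$ be real centred Gaussian variables depending linearly on $g$ in a real vector space $\mathcal V$. Let $F_N$ and $F$ be real square-integrable variables on the respective probability spaces, with $F$ measurable with respect to $W$. Suppose that, for all $g\in\mathcal V$,*

$$
EW_N(g)^2\to EW(g)^2,\qquad
E\big[F_N\,\mathcal E(W_N(g))\big]\to E\big[F\,\mathcal E(W(g))\big],\qquad
EF_N^2\to EF^2 .
$$

*Then $F_N\to F$ in law.*

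*Proof.* Given $\varepsilon>0$, choose a finite sum $D=\sum_l\lambda_l\mathcal E(W(g_l))$ with $\|F-D\|_2<\varepsilon$. Put $D_N=\sum_l\lambda_l\mathcal E(W_N(g_l))$.

By polarization, the covariance matrix of the Gaussian vector $(W_N(g_l))_l$ converges to that of $(W(g_l))_l$. Hence $D_N\to D$ in law. Also $ED_N^2\to ED^2$, because $E[\mathcal E(V)\mathcal E(V')]=e^{E[VV']}$. Expanding the square now gives

$$
E(F_N-D_N)^2\to E(F-D)^2<\varepsilon^2 .
$$

Thus $\limsup_N|E\Phi(F_N)-E\Phi(F)|\le2\varepsilon$ for every bounded $1$-Lipschitz function $\Phi$. ∎

## 4. Proof of the theorem

### Step 1. A dominating function

For $x,y\in\mathbb R^\nu$, with coordinatewise rounding, define

$$
\xi_N(x)=b_N^{1/2}X(\lceil Nx\rceil),\qquad
Y_N(x)=b_N^{k/2}H\big(X(\lceil Nx\rceil)\big),\qquad
R_N(x,y)=E\,\xi_N(x)\xi_N(y)^{\mathsf T}.
$$

Fix $\beta$ with $\alpha<\beta<\min(2\alpha,\nu/k)$. Put $R(z)=|z|^{-\alpha}a(z/|z|)$ and $w(z)=1+|z|^{-\beta}$. Then $w^k$ is locally integrable. We claim that, for $x\ne y$,

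$$
R_N(x,y)\to R(y-x),\qquad \|R_N(x,y)\|\le Cw(y-x). \tag{4}
$$

Indeed, $R_N(x,y)=b_Nr(p)$ with $p=\lceil Ny\rceil-\lceil Nx\rceil$. Since $p/N\to y-x$, the limit follows from (1).

Potter's bound with $\delta=\beta-\alpha$ shows that $b_N\to\infty$, that $b_N\le CN^\beta$, and that

$$
b_N\|r(p)\|\le C\Big(1+\frac{N^\beta}{(1+|p|)^\beta}\Big).
$$

Here we use (1) for large $|p|$, and $b_N\le CN^\beta$ for the finitely many other $p$. Since $N|y-x|\le\sqrt\nu\,(1+|p|)$, the bound in (4) follows.

### Step 2. Proof of (a)

Let $\mathcal S_c$ be the space of Schwartz functions $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R^\nu)$. For large $N$, the support of $\hat\phi$ lies inside the cube $(-N\pi,N\pi)^\nu$. By Fourier inversion, its Fourier series on this cube is the absolutely convergent series

$$\hat\phi(u)=N^{-\nu}\sum_p\phi(p/N)e^{\mathrm ip\cdot u/N}.$$

Integrating against $G^{(N)}$ gives

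$$
\int\hat\phi\,dG^{(N)}=N^{-\nu}\sum_p\phi(p/N)\,b_Nr(p)
=\int\phi\big(\lceil Ny\rceil/N\big)R_N(0,y)\,dy\longrightarrow\int\phi(y) R(y)\,dy .
$$

The convergence follows from (4), with dominating function $C(1+|y|)^{-\nu-1}w(y)$.

Take $\hat\phi\ge0$ equal to $1$ on a given ball. Since $|G^{(N)}_{ij}|\le\operatorname{tr}G^{(N)}$, the total variations on that ball are bounded in $N$. By uniform approximation, $\int\psi\,dG^{(N)}$ therefore converges for every $\psi\in C_c(\mathbb R^\nu)$. The Riesz representation theorem gives a vague limit $\Gamma$, which inherits evenness and positive semidefiniteness. Applying the displayed limit to translates of $\phi$, we obtain

$$
\int e^{-\mathrm iu\cdot x}\hat\phi(u)\,\Gamma(du)=\int R(y-x)\phi(y)\,dy
\qquad(\phi\in\mathcal S_c,\ x\in\mathbb R^\nu). \tag{5}
$$

Thus $R$ determines $\Gamma$. At $x=0$, replacing $\hat\phi(u)$ by $\hat\phi(u/\lambda)$ multiplies the right side by $\lambda^\alpha$. Hence $\Gamma(\lambda A)=\lambda^\alpha\Gamma(A)$.

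In particular $\tau\{|u|\le\lambda\}=c\lambda^\alpha$. So the origin and all spheres centred there are $\tau$-null, and there are no atoms. This proves (a). The polynomial growth of $\tau$ also shows that $\Gamma$ is the spectral measure of a generalized Gaussian field, namely $\phi\mapsto(Z_j(\hat\phi))_j$.

### Step 3. The three expectations for the sums

Let $T_n\in(\mathbb R^d)^{\otimes n}$ be the symmetric tensor with entries $T_n(\mathbf j)=c_\kappa\kappa!/n!$, where $\kappa$ records the multiplicities in $\mathbf j$. For a standard normal vector $U$,

$$
H(U)=\sum_{n\ge k}\sum_{\mathbf j}T_n(\mathbf j)\,{:}U_{j_1}\cdots U_{j_n}{:}\,,\qquad \sum_nn!\,|T_n|^2=EH(U)^2<\infty .
$$

Define two homogeneous polynomials of degree $k$, in a vector $\mu$ and a matrix $\rho$:

$$
P(\mu)=\langle T_k,\mu^{\otimes k}\rangle,\qquad Q(\rho)=k!\,\langle T_k,\rho^{\otimes k}T_k\rangle .
$$

Let $U,U',V$ be centred and jointly Gaussian, with $U,U'$ standard normal in $\mathbb R^d$ and $V$ scalar. Put $\rho=E[UU'^{\mathsf T}]$ and $\mu=E[UV]$. By Cauchy–Schwarz, $\|\rho\|\le1$. Since $\|\rho^{\otimes n}\|=\|\rho\|^n$ and $\sum_n|T_n|<\infty$, (2) gives

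$$
\begin{aligned}
E[H(U)H(U')]&=\sum_{n\ge k}n!\,\langle T_n,\rho^{\otimes n}T_n\rangle=Q(\rho)+O(\|\rho\|^{k+1}),\\
E[H(U)\mathcal E(V)]&=\sum_{n\ge k}\langle T_n,\mu^{\otimes n}\rangle=P(\mu)+O(|\mu|^{k+1})\qquad(|\mu|\le1).
\end{aligned}\tag{6}
$$

The implied constants depend only on $H$.

By the Cramér–Wold device, it suffices in (b) to treat a finite linear combination $F_N=\sum_q\lambda_qS_N(t^q)$. We have

$$
F_N=\int f_N(x)Y_N(x)\,dx,\qquad f_N=\sum_q\lambda_q1_{(0,\lfloor Nt^q\rfloor/N]} .
$$

The $f_N$ are uniformly bounded, vanish outside a fixed bounded set, and converge almost everywhere to $f=\sum_q\lambda_q1_{(0,t^q]}$.

Let $\mathcal V$ consist of the functions $g:\mathbb R^\nu\to\mathbb R^d$ with coordinates in $\mathcal S_c$. Put

$$
W_N(g)=\int g(y)\cdot\xi_N(y)\,dy,\qquad m(x)=\int R(y-x)g(y)\,dy .
$$

Since $g$ is bounded and integrable, $\sup_x\int w(y-x)|g(y)|\,dy<\infty$. By (4), the functions

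$$m_N(x)=E[\xi_N(x)W_N(g)]=\int R_N(x,y)g(y)\,dy$$

are therefore uniformly bounded and converge pointwise to $m$.

Apply (6) with $\mu=b_N^{-1/2}m_N(x)$ and $\rho=b_N^{-1}R_N(x,y)$:

$$
\begin{aligned}
E\big[Y_N(x)\mathcal E(W_N(g))\big]&=P(m_N(x))+O(b_N^{-1/2}),\\
E[Y_N(x)Y_N(y)]&=Q(R_N(x,y))+O\big(b_N^{-1}\|R_N(x,y)\|^{k+1}\big).
\end{aligned}
$$

Because $\|R_N\|\le b_N$, the second line also gives

$$
|E[Y_N(x)Y_N(y)]|\le Cw(y-x)^k. \tag{7}
$$

Dominated convergence now yields

$$
\begin{aligned}
EW_N(g)^2&\to\int g(x)\cdot m(x)\,dx,\\
E\big[F_N\,\mathcal E(W_N(g))\big]&\to\int f(x)P(m(x))\,dx,\\
EF_N^2&\to\iint f(x)f(y)\,Q(R(y-x))\,dx\,dy .
\end{aligned}\tag{8}
$$

### Step 4. The three expectations for the limit, and proof of (b)

Put $h(u_1,\dots,u_k)=\hat f(u_1+\dots+u_k)$.

*Existence.* Choose $\phi\in\mathcal S_c$ with $0\le\hat\phi\le1$ and $\hat\phi(0)=1$. By (5), the finite measure $\Gamma^\varepsilon(du)=\hat\phi(\varepsilon u)\Gamma(du)$ has Fourier transform

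$$
R^\varepsilon(z)=\int e^{\mathrm iu\cdot z}\,\Gamma^\varepsilon(du)=\int R(z+\varepsilon y)\phi(y)\,dy .
$$

Since $k\alpha<\nu$, the function $R$ is the sum of an $L^k$ function and a bounded continuous function. As $\int\phi=1$, it follows that $R^\varepsilon\to R$ in $L^k_{\rm loc}$ when $\varepsilon\to0$. By Fubini's theorem,

$$
\int|h|^2\prod_{s=1}^k\Gamma^\varepsilon_{i_sj_s}(du_s)=\iint f(x)f(y)\prod_{s=1}^kR^\varepsilon_{i_sj_s}(y-x)\,dx\,dy. \tag{9}
$$

By Hölder's inequality, the right side converges to the same expression with $R$ in place of $R^\varepsilon$.

Take $\mathbf i=\mathbf j$, apply Fatou's lemma and sum over $\mathbf j$. This gives $h\in L^2(\tau^{\otimes k})$. The case $f=1_{(0,t]}$ shows that $S_0(t)$ exists. Since $h$ is symmetric,

$$
F:=\sum_q\lambda_qS_0(t^q)=\sum_{\mathbf j}T_k(\mathbf j)I_{\mathbf j}(h).
$$

*The variance.* Now that $h\in L^2(\tau^{\otimes k})$, dominated convergence applies to the left side of (9) for all $\mathbf i,\mathbf j$. So (9) holds for $\Gamma$ and $R$. By (3) and the symmetry of $T_k$ and $h$,

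$$
EF^2=k!\sum_{\mathbf i,\mathbf j}T_k(\mathbf i)T_k(\mathbf j)\int|h|^2\prod_s\Gamma_{i_sj_s}(du_s)
=\iint f(x)f(y)\,Q(R(y-x))\,dx\,dy .
$$

*The other two expectations.* For $g\in\mathcal V$ put $W(g)=\sum_jZ_j(\hat g_j)$. These real variables generate the same completed $\sigma$-field as $Z$. Indeed, $\mathcal S_c$ is closed under taking real and imaginary parts, and $C_c^\infty$ is dense in $L^2(\tau)$. Hence $F$ is measurable with respect to $W$.

Consider the finite complex measures $\sigma_i(du)=\sum_j\hat g_j(u)\Gamma_{ij}(du)$. By the definition of $Z$ and by (5),

$$
E\big[\overline{Z_i(\psi)}W(g)\big]=\int\bar\psi\,d\sigma_i,\qquad \int e^{-\mathrm iu\cdot x}\sigma_i(du)=m_i(x).
$$

Taking $\psi=\hat g_i$ and summing over $i$ gives $EW(g)^2=\int g\cdot m$. Moreover,

$$
E\big[\overline{I_{\mathbf i}(h)}\,\mathcal E(W(g))\big]=\int\bar h\,\prod_s\sigma_{i_s}(du_s)=\int f(x)\prod_sm_{i_s}(x)\,dx .
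$$

The first equality is (2) for product kernels. It extends to $L^2(\tau^{\otimes k})$ by continuity, since $d\sigma_i/d\tau\in L^2(\tau)$. The second is Fubini's theorem. As $F$ is real, summing against $T_k(\mathbf i)$ gives

$$E\big[F\,\mathcal E(W(g))\big]=\int f(x)P(m(x))\,dx.$$

These three values are exactly the limits in (8). The lemma gives $F_N\to F$ in law, which proves (b).

### Step 5. Proof of (c)

For a box $B\subset[0,1]^\nu$ with sides parallel to the axes, write $Y_N(B)=\int_BY_N(x)\,dx$. Put $\theta=1-k\beta/\nu>0$. By (7),

$$
E\,Y_N(B)^2\le C\int_B\int_B|y-x|^{-k\beta}\,dy\,dx\le C|B|^{1+\theta}.
$$

For the last inequality, split the inner integral at $|y-x|=|B|^{1/\nu}$.

For $n\in\mathbb N_0^\nu$ put $|n|=\sum_ln_l$. Let $M_{N,n}$ be the maximum of $|Y_N(B)|$ over the $2^{|n|}$ dyadic boxes with side lengths $2^{-n_1},\dots,2^{-n_\nu}$. Bounding the maximum of the squares by their sum gives $EM_{N,n}^2\le C2^{-\theta|n|}$. Hence

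$$
K_N=\sum_n2^{\theta|n|/4}M_{N,n}\qquad\text{satisfies}\qquad EK_N\le C\sum_n2^{-\theta|n|/4}<\infty .
$$

Up to a null set, an interval is the disjoint union of its maximal dyadic subintervals, and there are at most two of each length. So any box $B$ is, up to a null set, a disjoint union of dyadic boxes with at most $2^\nu$ of each shape $n$. Only shapes with $2^{|n|}|B|\ge1$ occur. Therefore

$$
|Y_N(B)|\le2^\nu K_N|B|^{\theta/4}\qquad\text{for all boxes }B\text{ simultaneously}.
$$

Let $\tilde S_N(t)=Y_N((0,t])$. Changing one coordinate at a time, we get

$$
|\tilde S_N(t)-\tilde S_N(s)|\le\nu2^\nu K_N|t-s|^{\theta/4},\qquad \tilde S_N(0)=0 .
$$

By Markov's inequality and the Arzelà–Ascoli theorem, $(\tilde S_N)$ is tight in $C([0,1]^\nu)$. Since $S_N(t)=\tilde S_N(\lfloor Nt\rfloor/N)$, we also have

$$E\sup_t|S_N(t)-\tilde S_N(t)|\le CN^{-\theta/4}.$$

By (b), every subsequential limit of $\tilde S_N$ has the finite-dimensional distributions of $S_0$. Hence $S_0$ has a continuous version, and $\tilde S_N$ converges to it in law in $C([0,1]^\nu)$. The Skorokhod distance is at most the uniform distance, so (c) follows. ∎

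**Remark.** In the proof of the lemma, the approximants $D_N$ for finitely many sequences $F_N$ converge jointly, because they are built from a single Gaussian vector. So (b) holds jointly, with the same $Z$, for finitely many functions $H$, each with its own $k<\nu/\alpha$. For $d=\nu=1$, joint convergence of this kind is studied in [12].
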